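\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GInj}{GInj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ind}{ind}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rk}{\widetilde{k}}
\newcommand{\dlim}[1]{{\varprojlim}^{#1}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title{PRODUCT-CLOSED AND REFLECTIVE SUBCATEGORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18A40, 18G80, 18E10, 18G25, 03E55}
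\keywords{Reflective subcategory, colocalizing subcategory, weak Vop\v{e}nka principle, derived limit, preenvelope, Gorenstein injective object}

\begin{document}

\begin{abstract}
Assuming that an $\omega_1$-strongly compact cardinal exists, we prove that the colocalizing subcategories of all derived categories of rings are reflective if, and only if, the weak Vop\v{e}nka principle holds. Under the same assumption, this principle is equivalent to the existence of Bousfield localizations with respect to arbitrary classes of complexes, to the reflectivity of all perpendicular categories of modules, and to the right class of every cotorsion pair of modules being preenveloping. The main tool is a vanishing theorem for the derived limits of linearized inverse systems of sets.

With no set-theoretical hypothesis, we also show that the Gorenstein injective objects of a Grothendieck category form a (pre)enveloping class exactly when they are closed under products. This fails for the rational representations of $\mathbb{G}_a$, and of $\mathrm{GL}_n$ for $n\geq 2$, in positive characteristic. Hence Gorenstein injective preenvelopes need not exist, even in a locally finite Grothendieck category.
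\end{abstract}

\maketitle

\section{Introduction}

Criteria for the existence of a left adjoint usually combine a closure condition with a smallness condition. For subcategories of additive categories, Cort\'es-Izurdiaga, Crivei and Saor\'{\i}n \cite{CCS} gave a general criterion of this kind, extending one of Neeman \cite{Neeman10}, in which the smallness condition is the existence of preenvelopes. Preenvelopes are often hard to construct, whereas closure under products is usually easy to test. One would therefore like to know when closure under products is enough.

The best known instance of this problem concerns colocalizing subcategories, that is, triangulated subcategories closed under products. Its dual was raised by Hovey, Palmieri and Strickland \cite{HPS}. Casacuberta, Guti\'errez and Rosick\'y \cite{CGR} proved that, under Vop\v{e}nka's principle, every colocalizing subcategory of the homotopy category of a stable combinatorial model category is reflective. Whether extra axioms are needed is recorded as an open problem in \cite{BCHS}. Casacuberta and Guti\'errez \cite{CG} later reduced the hypothesis to the weak Vop\v{e}nka principle, which is strictly weaker by a theorem of Wilson \cite{Wilson20}. They also showed that this principle is necessary if one asks for the reflectivity of all subcategories closed under products and fibres. Such subcategories need not be closed under suspension, so their converse does not cover colocalizing subcategories.

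The difficulty is the following. When the weak Vop\v{e}nka principle fails, one has a counterexample among graphs \cite{ART}. The embeddings of Prze\'zdziecki \cite{Prz} and of G\"obel and Prze\'zdziecki \cite{GP} turn graphs into modules while keeping control of homomorphisms. To obtain a triangulated subcategory, one must also control the Ext groups of all degrees between arbitrarily large modules. We show that a single $\omega_1$-strongly compact cardinal gives this control. Our main result, Theorem \ref{t:main}, says that in the presence of such a cardinal the reflectivity of colocalizing subcategories is \emph{equivalent} to the weak Vop\v{e}nka principle. We have not been able to remove the compactness hypothesis (see Question \ref{q}).

The paper is arranged as follows. Section 2 fixes the terminology and states the results that we quote. In Section 3 we prove the basic Theorem \ref{t:vanishing}: if $\theta$ is $\omega_1$-strongly compact, then the linearization of any $\theta$-directed inverse system of sets has no higher derived limits. From it we obtain a ring over which graphs give flat modules with prescribed homomorphisms and no extensions (Theorem \ref{t:linear}).

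Section 4 contains the main theorem. The counterexample to reflectivity constructed there is the right orthogonal of a class of flat modules. Thus the theorem also determines when Bousfield localizations with respect to proper classes exist. In Section 5 the same modules give the corresponding statements for perpendicular categories and cotorsion pairs (Theorem \ref{t:abelian}).

Section 6 uses no large cardinals, and concerns the Gorenstein injective objects of a Grothendieck category. They form a preenveloping class when the category is locally noetherian with compactly generated derived category \cite{Krause}, and when it is a module category \cite{SS}. The general case is left open at the end of \cite[Section 5]{CCS}. Recently, Estrada and Gillespie \cite{EG} showed that these objects form the right class of a complete cotorsion pair exactly when their left orthogonal contains a set of generators. In Theorem \ref{t:gorenstein} we prove that this is equivalent both to the mere existence of preenvelopes and to closure under products. In Theorem \ref{t:groups} we determine the affine algebraic groups whose representations satisfy these conditions. Many do not, so the general question has a negative answer.

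\section{Preliminaries}

We work in G\"odel--Bernays set theory with global choice, which is conservative over ZFC. Subcategories are full and closed under isomorphisms. Rings are unital, modules are right modules, and $\mathbf{D}(A)$ is the unbounded derived category of a ring $A$.

\subsection{Preenvelopes and reflective subcategories}
Let $\Y$ be a subcategory of an additive category. A morphism $u:A\to Y$ with $Y\in\Y$ is a \emph{$\Y$-preenvelope} if every morphism from $A$ to an object of $\Y$ factors through $u$. It is a \emph{$\Y$-reflection} if these factorizations are unique. A preenvelope $u$ is an \emph{envelope} if every endomorphism $g$ of $Y$ with $gu=u$ is invertible. We call $\Y$ \emph{preenveloping}, \emph{reflective} or \emph{enveloping} if every object admits a morphism of the corresponding kind.

The next criterion is contained in \cite[Corollaries 4.5 and 7.2]{CCS}. Its first part is the dual of \cite[Proposition 1.4]{Neeman10}.

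\begin{proposition}\label{p:criterion}
The following assertions hold:
\begin{enumerate}
\item A triangulated subcategory of a triangulated category with split idempotents is reflective if, and only if, it is preenveloping and closed under direct summands.
\item An additive subcategory of an abelian category is reflective if, and only if, it is preenveloping and closed under kernels.
\end{enumerate}
\end{proposition}

Let $\mathcal{D}$ be a triangulated category with products. A triangulated subcategory is \emph{colocalizing} if it is closed under products. By the dual of \cite[Proposition 1.6.8]{Neeman01}, idempotents split in $\mathcal{D}$ and colocalizing subcategories are closed under direct summands. Every class $\X$ of objects gives a colocalizing subcategory
\[
\X^{\perp_{\mathbb{Z}}}=\{Y\in\mathcal{D}\mid \mathcal{D}(X,Y[n])=0\text{ for all }X\in\X,\ n\in\mathbb{Z}\}.
\]
A reflection onto it is a \emph{Bousfield localization with respect to $\X$}.

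If $\X$ is a class of objects of a Grothendieck category and $I\subseteq\mathbb{N}$, then $\X^{\perp_I}$ consists of the objects $Y$ with $\Ext^n(X,Y)=0$ for all $X\in\X$ and $n\in I$. The class ${}^{\perp_I}\X$ is defined symmetrically. We call $\X^{\perp_{0,1}}$ the \emph{perpendicular category} of $\X$. A \emph{cotorsion pair} is a pair $(\X,\Y)$ with $\Y=\X^{\perp_1}$ and $\X={}^{\perp_1}\Y$. It is \emph{complete} if every object $A$ fits into exact sequences $0\to A\to Y\to X\to 0$ and $0\to Y'\to X'\to A\to 0$ with $X,X'\in\X$ and $Y,Y'\in\Y$.

\subsection{The weak Vop\v{e}nka principle}
A \emph{graph} $\Gamma$ is a set with a binary relation, and $|\Gamma|$ is the cardinality of that set. Homomorphisms are the maps that preserve the relation. The \emph{weak Vop\v{e}nka principle} says that there is no sequence of graphs $(\Gamma_\alpha)$, indexed by all ordinals, such that
\begin{equation}\label{e:WVP}
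|\Hom(\Gamma_\alpha,\Gamma_\beta)|=
\begin{cases}1&\text{if }\beta\leq\alpha,\\ 0&\text{if }\beta>\alpha.\end{cases}
\end{equation}
We say that a triangulated category \emph{has a locally presentable model} if it is the homotopy category of a stable presentable $\infty$-category. Derived categories of rings have such models.

\begin{proposition}\label{p:WVP}
The weak Vop\v{e}nka principle implies each of the following assertions:
\begin{enumerate}
\item \cite{Wilson20} There is no sequence of graphs $(\Gamma_\alpha)$, indexed by all ordinals, such that $\Hom(\Gamma_\alpha,\Gamma_\beta)\neq\emptyset$ exactly when $\beta\leq\alpha$.
\item \cite{Wilson22} There is a proper class of measurable cardinals.
\item \cite{CG} In a triangulated category with a locally presentable model, every subcategory closed under products and fibres is reflective.
\end{enumerate}
\end{proposition}

In fact, Wilson proves in \cite{Wilson22} that the principle is equivalent to the large cardinal axiom ``Ord is Woodin''.

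\subsection{Compact cardinals}\label{ss:compact}
An uncountable cardinal $\theta$ is \emph{$\omega_1$-strongly compact} if every $\theta$-complete proper filter, on any set, extends to a countably complete ultrafilter (see \cite{BM}). Strongly compact cardinals have this property. It passes from $\theta$ to every larger cardinal, so we may always take $\theta$ regular.

A poset $P$ is \emph{$\theta$-directed} if each subset of cardinality less than $\theta$ has an upper bound. The sets $P_{\geq p}=\{q\in P\mid q\geq p\}$ then generate a $\theta$-complete proper filter. If $\theta$ is $\omega_1$-strongly compact, they therefore all belong to one countably complete ultrafilter on $P$. This is the only use that we make of compactness.

\subsection{Derived limits}
Let $A=(A_p,\ a^q_p:A_q\to A_p)$ be an inverse system of abelian groups over a directed poset $P$. The group $\dlim{n}A$ is the $n$-th cohomology of the complex with terms $C^n(A)=\prod_{p_0\leq\dots\leq p_n}A_{p_0}$ and differential
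\[
(\delta f)(p_0,\dots,p_{n+1})=a^{p_1}_{p_0}f(p_1,\dots,p_{n+1})
+\sum_{i=1}^{n+1}(-1)^if(p_0,\dots,\widehat{p_i},\dots,p_{n+1}).
\]
Short exact sequences of inverse systems give long exact sequences of derived limits. If $(M_p)_{p\in P}$ is a direct system of projective modules, then the modules $\bigoplus_{p_0\leq\dots\leq p_n}M_{p_0}$ form a projective resolution of $\varinjlim M_p$. Hence
\begin{equation}\label{e:Ext}
\Ext^n(\varinjlim M_p,N)\cong\dlim{n}\Hom(M_p,N)
\end{equation}
for every module $N$ and every $n\geq 0$. See \cite{Jensen} for these facts.

\section{A general vanishing theorem}

In Sections 3--5, $k$ is a countable field. For a set $S$, we write $kS$ for the vector space with basis $S$. If $S$ has a base point $*$, we put $\rk S=kS/k{*}$, a vector space with basis $S\setminus\{*\}$. The \emph{support} of $x\in\rk S$ is the finite set of basis elements that occur in $x$.

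We apply these constructions termwise to inverse systems. Elements of an inverse limit are called \emph{threads}. A thread over a cofinal subset of a directed poset extends uniquely to the whole poset.

We begin in degree zero, where no large cardinal is needed. Support arguments of this kind appear in \cite{Prz,GP}.

\begin{lemma}\label{l:zero}
Let $T=(T_p,t^q_p)$ be an inverse system of pointed sets over an $\omega_1$-directed poset $P$. Then the canonical map $\rk(\varprojlim T)\to\varprojlim\rk T$ is bijective.
\end{lemma}

\begin{proof}
Finitely many distinct threads of $T$ have distinct components at some $p\in P$. Applying this to a finite set of threads together with the base thread gives injectivity.

Let $(x_p)$ be a thread of $\rk T$. For $p\leq q$ we have $\supp x_p\subseteq t^q_p(\supp x_q)$, so the integer $|\supp x_p|$ is a nondecreasing function of $p$. It is bounded, because countable subsets of $P$ have upper bounds. Choose $p_0$ at which it is largest.

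For $p_0\leq p\leq q$, the map $t^q_p$ now restricts to a bijection $\supp x_q\to\supp x_p$ that preserves coefficients. Thus each $s\in\supp x_{p_0}$ determines a thread $\sigma(s)$ of $T$, whose component at $p\geq p_0$ is the element of $\supp x_p$ lying over $s$. If $x_{p_0}=\sum a_ss$, then $\sum a_s\sigma(s)$ is mapped to $(x_p)$.
\end{proof}

Given an ultrafilter $\U$ on a set $P$ and a set $S$, we write $S^{\U}$ for the ultrapower $S^P/\U$. We regard $S$ as a subset of $S^{\U}$ through the constant functions. A function to $S$ defined on a member of $\U$ determines an element of $S^{\U}$, which we denote with square brackets.

\begin{lemma}\label{l:ultra}
Let $\U$ be a countably complete ultrafilter on $P$. For every pointed set $S$, the natural linear map $\rk(S^{\U})\to(\rk S)^{\U}$ is bijective.
\end{lemma}

\begin{proof}
Take finitely many distinct elements of $S^{\U}\setminus\{*\}$ and functions representing them. On a member of $\U$, these functions take distinct values in $S\setminus\{*\}$. So their images in $(\rk S)^{\U}$ are linearly independent, and the map is injective.

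Given $x:P\to\rk S$, write $x(q)=\sum_{i=1}^{m(q)}a_i(q)s_i(q)$ with $a_i(q)\in k$ and $s_i(q)\in S$. There are only countably many possibilities for the finite sequence $(a_1(q),\dots,a_{m(q)}(q))$. Hence it has a constant value $(a_1,\dots,a_m)$ on a member of $\U$, and $[x]$ is the image of $\sum_{i=1}^m a_i[s_i]$.
\end{proof}

Bergfalk and Lambie-Hanson \cite{BLH} used ultrafilters to show that the higher cohomology of a regular cardinal vanishes above a strongly compact cardinal. The first step of the next proof is in the same spirit. For an arbitrary system of sets, that step only trivializes a cocycle in a larger system. The point is that the quotient of the two systems is again a linearized system of pointed sets.

\begin{theorem}\label{t:vanishing}
Let $\theta$ be an $\omega_1$-strongly compact cardinal and let $P$ be a $\theta$-directed poset. For every inverse system $T$ of pointed sets over $P$, we have $\dlim{n}\rk T=0$ for all $n>0$.
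\end{theorem}

\begin{proof}
Fix a countably complete ultrafilter $\U$ on $P$ containing all the sets $P_{\geq p}$. Let $T^{\U}$ be the inverse system of the ultrapowers $T_p^{\U}$. Collapsing the subsystem $T$ to the base point gives a system $T'$ of pointed sets, and an exact sequence
\begin{equation}\label{e:ses}
0\longrightarrow\rk T\xrightarrow{\ d\ }\rk(T^{\U})\xrightarrow{\ \pi\ }\rk T'\longrightarrow 0.
\end{equation}

\emph{Step 1: $d$ induces the zero map on $\dlim{n}$ for $n>0$.} By Lemma \ref{l:ultra}, we may identify the middle term of \eqref{e:ses} with the system of the spaces $(\rk T_p)^{\U}$. Given a cocycle $f\in C^n(\rk T)$, define an $(n-1)$-cochain of this system by
\[
g(p_0,\dots,p_{n-1})=[\,q\mapsto f(p_0,\dots,p_{n-1},q)\,]\in(\rk T_{p_0})^{\U}.
\]
This makes sense since $P_{\geq p_{n-1}}\in\U$. For fixed $p_0\leq\dots\leq p_n$, the equality $(\delta f)(p_0,\dots,p_n,q)=0$ holds for all $q\in P_{\geq p_n}$. In the ultrapower it becomes
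\[
(\delta g)(p_0,\dots,p_n)+(-1)^{n+1}d f(p_0,\dots,p_n)=0.
\]
So $df$ is a coboundary. Consequently, \eqref{e:ses} gives exact sequences
\begin{equation}\label{e:les}
\dlim{n-1}\rk(T^{\U})\longrightarrow\dlim{n-1}\rk T'\longrightarrow\dlim{n}\rk T\longrightarrow 0\qquad(n>0).
\end{equation}

\emph{Step 2: the case $n=1$.} We must show that $\varprojlim\pi$ is surjective. By Lemma \ref{l:zero}, it suffices to lift each thread $(x_p)$ of $T'$, other than the base thread, to a thread of $T^{\U}$.

Choose $p_0$ with $x_{p_0}\neq *$. Then $x_p\neq *$ for all $p\geq p_0$. These $x_p$ are therefore elements of $T^{\U}_p\setminus T_p$, and they form a thread of $T^{\U}$ over $P_{\geq p_0}$. Its extension to $P$ is the required lifting.

\emph{Step 3: the general case.} We use induction on $n$, for all systems of pointed sets over $P$ at once. If $n>1$, then $\dlim{n-1}\rk T'=0$ by the induction hypothesis. Now \eqref{e:les} gives $\dlim{n}\rk T=0$.
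\end{proof}

\begin{remark}\label{r:L}
Some set-theoretical hypothesis is needed in the theorem. By \cite{BLH}, in the constructible universe the system $(k^{(\alpha)})_{\alpha<\lambda}$, with the projections as transition maps, has nonzero $\dlim{1}$ for every uncountable successor cardinal $\lambda$.
\end{remark}

We now translate the theorem into module theory. Fix a regular $\omega_1$-strongly compact cardinal $\theta$. Let $\mathcal{S}$ be the small category whose objects are the graphs with underlying set a cardinal less than $\theta$, and whose morphisms are the \emph{injective} homomorphisms. Let $R=R_\theta$ be the category algebra of $\mathcal{S}$ over $k$, with a unit adjoined. Thus $R$ has a basis consisting of $1$ and the morphisms of $\mathcal{S}$. The product of two morphisms is their composite when this is defined, and is zero otherwise.

A \emph{presheaf} will mean a functor $T:\mathcal{S}^{\mathrm{op}}\to\mathrm{Set}$. It gives an $R$-module
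\[
kT=\bigoplus_{c\in\mathcal{S}}kT(c).
\]
Here $t\cdot f=T(f)(t)$ if $t\in T(c)$ and $f$ has codomain $c$, and $t\cdot f=0$ if $f$ has another codomain.

A graph $\Gamma$ of any size gives two presheaves. We let $h_\Gamma(c)$ be the set of all homomorphisms $c\to\Gamma$, and $e_\Gamma(c)$ be the set of injective ones. We put $E(\Gamma)=ke_\Gamma$, and write $\Nat$ for sets of natural transformations.

\begin{theorem}\label{t:linear}
Let $\Gamma$ be a graph and $T$ a presheaf. The following assertions hold:
\begin{enumerate}
\item The $R$-module $E(\Gamma)$ is flat.
\item The canonical map $k\Nat(e_\Gamma,T)\to\Hom_R(E(\Gamma),kT)$ is bijective, and $\Ext^n_R(E(\Gamma),kT)=0$ for all $n>0$.
\item The functor $\Nat(e_\Gamma,-)$ preserves disjoint unions. For a graph $\Delta$, the sets $\Nat(e_\Gamma,h_\Delta)$ and $\Nat(e_\Gamma,e_\Delta)$ are identified with the sets of homomorphisms and of injective homomorphisms $\Gamma\to\Delta$, respectively.
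\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the poset of subsets of $\Gamma$ of cardinality less than $\theta$. It is $\theta$-directed since $\theta$ is regular. For $p\in P$, let $\Gamma_p$ be the induced subgraph on $p$. Then $e_\Gamma$ is the directed union of the $e_{\Gamma_p}$, so that
\[
E(\Gamma)=\varinjlim E(\Gamma_p)\quad\text{and}\quad
\Nat(e_\Gamma,T)=\varprojlim T_p,\quad\text{where }T_p=\Nat(e_{\Gamma_p},T).
\]
Each $\Gamma_p$ is isomorphic to some $c\in\mathcal{S}$. The module $E(c)=1_cR$ is projective, which proves (1).

We also have $\Hom_R(1_cR,kT)=kT(c)$. By Yoneda's lemma, the canonical maps $kT_p\to\Hom_R(E(\Gamma_p),kT)$ therefore form an isomorphism of inverse systems. Adjoin a disjoint base point to each $T_p$; this adds exactly one thread. Assertion (2) now follows from \eqref{e:Ext}, Lemma \ref{l:zero} and Theorem \ref{t:vanishing}.

Each functor $T\mapsto T_p$ preserves disjoint unions, and so do limits of sets over the directed poset $P$. Finally, a compatible family of (injective) homomorphisms $\Gamma_p\to\Delta$ is the same as an (injective) homomorphism $\Gamma\to\Delta$. This proves (3).
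\end{proof}

\section{Applications to triangulated categories}\label{s:triangulated}

We keep $\theta$ and $R$ as above. Until the end of Proposition \ref{p:derived}, we assume that the weak Vop\v{e}nka principle fails, and we fix graphs $\Gamma_\alpha$ satisfying \eqref{e:WVP}.

These graphs are pairwise nonisomorphic, so only a set of them have cardinality below any given bound. Passing to a subsequence, we may assume that
\[
\theta\leq|\Gamma_\alpha|<|\Gamma_\beta|\qquad\text{whenever }\alpha<\beta.
\]
Put $E_\alpha=E(\Gamma_\alpha)$, and let $\X$ be the class of all the flat modules $E_\alpha$.

Let $K$ be the linearization of the presheaf whose values are one-point sets. Every presheaf maps uniquely to that one, so every module $kT$ has a canonical \emph{augmentation} $kT\to K$. We denote the augmentation of $E_\alpha$ by $a_\alpha$. For each ordinal $\gamma$, define
\[
T_\gamma=\Bigl(\coprod_{c\in\mathcal{S}}e_c\Bigr)\amalg h_{\Gamma_\gamma}\amalg\Bigl(\coprod_{\beta<\gamma}e_{\Gamma_\beta}\Bigr)
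\qquad\text{and}\qquad N_\gamma=kT_\gamma.
\]
The first summand makes all the values of $T_\gamma$ nonempty. So the augmentation $\varepsilon_\gamma$ of $N_\gamma$ is surjective, and we have an exact sequence
\begin{equation}\label{e:Y}
0\longrightarrow Y_\gamma\longrightarrow N_\gamma\xrightarrow{\ \varepsilon_\gamma\ }K\longrightarrow 0.
\end{equation}

\begin{lemma}\label{l:orthogonal}
For all ordinals $\alpha$ and $\gamma$, the map $\Hom_R(E_\alpha,\varepsilon_\gamma)$ is bijective, and $\Ext^n_R(E_\alpha,Y_\gamma)=0$ for all $n\geq 0$.
\end{lemma}

\begin{proof}
We count the elements of $\Nat(e_{\Gamma_\alpha},T_\gamma)$ using Theorem \ref{t:linear}(3). The first summand of $T_\gamma$ contributes none, since $|\Gamma_\alpha|\geq\theta$. The second contributes one if $\gamma\leq\alpha$, and none otherwise. An injective homomorphism $\Gamma_\alpha\to\Gamma_\beta$ forces $\beta\leq\alpha$ by \eqref{e:WVP}, and $\alpha\leq\beta$ by cardinality. So the third summand contributes one element if $\alpha<\gamma$, and none otherwise.

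In every case there is exactly one element. By Theorem \ref{t:linear}(2), the spaces $\Hom_R(E_\alpha,N_\gamma)$ and $\Hom_R(E_\alpha,K)$ are one-dimensional, and $\varepsilon_\gamma$ takes the canonical generator of the first to the generator $a_\alpha$ of the second. By the same theorem, $\Ext^n_R(E_\alpha,N_\gamma)=0=\Ext^n_R(E_\alpha,K)$ for $n>0$. The long exact sequence associated with \eqref{e:Y} completes the proof.
\end{proof}

\begin{lemma}\label{l:nointerpolation}
There is no morphism $\varphi:F\to K$ in $\mathbf{D}(R)$ such that every $a_\alpha$ factors through $\varphi$ and $\varphi$ factors through every $\varepsilon_\gamma$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ exists. Given $\alpha$, put $\gamma=\alpha+1$, and write $a_\alpha=\varphi s$ and $\varphi=\varepsilon_\gamma r$. Let $j:E_\alpha\to N_\gamma$ be the inclusion of the corresponding direct summand. Then $\varepsilon_\gamma rs=a_\alpha=\varepsilon_\gamma j$. The composite $rs$ is a morphism between modules, so Lemma \ref{l:orthogonal} gives $rs=j$.

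Hence $s$ is a split monomorphism, and $E_\alpha$ is a direct summand of $H^0(F)$. Evaluating $e_{\Gamma_\alpha}$ at the graph with one vertex and no edges shows that $\dim_kE_\alpha\geq|\Gamma_\alpha|$. Thus $\dim_kH^0(F)\geq|\Gamma_\alpha|$ for every ordinal $\alpha$, which is impossible.
\end{proof}

\begin{proposition}\label{p:derived}
The module $K$ has no $\X^{\perp_{\mathbb{Z}}}$-preenvelope in $\mathbf{D}(R)$.
\end{proposition}

\begin{proof}
Suppose that $u:K\to L$ is a preenvelope, and complete it to a triangle $F\xrightarrow{\varphi}K\xrightarrow{u}L\to F[1]$. Since $L\in\X^{\perp_{\mathbb{Z}}}$, we have $ua_\alpha=0$. So every $a_\alpha$ factors through $\varphi$.

The sequence \eqref{e:Y} gives a triangle $N_\gamma\xrightarrow{\varepsilon_\gamma}K\xrightarrow{w}Y_\gamma[1]\to N_\gamma[1]$. By Lemma \ref{l:orthogonal}, $Y_\gamma[1]$ belongs to $\X^{\perp_{\mathbb{Z}}}$, so $w$ factors through $u$. Then $w\varphi=0$, and $\varphi$ factors through $\varepsilon_\gamma$. This contradicts Lemma \ref{l:nointerpolation}.
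\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Suppose that there is an $\omega_1$-strongly compact cardinal, and let $\theta$ be a regular one. The following assertions are equivalent:
\begin{enumerate}
\item The weak Vop\v{e}nka principle holds.
\item Every colocalizing subcategory of a triangulated category with a locally presentable model is reflective.
\item For every ring $A$, every colocalizing subcategory of $\mathbf{D}(A)$ is reflective.
\item For every ring $A$, the Bousfield localization of $\mathbf{D}(A)$ with respect to any class of objects exists.
\item For every class $\X$ of flat $R_\theta$-modules, $\X^{\perp_{\mathbb{Z}}}$ is preenveloping in $\mathbf{D}(R_\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$ is the theorem of Casacuberta and Guti\'errez, Proposition \ref{p:WVP}(3).

$(2)\Longrightarrow(3)\Longrightarrow(4)\Longrightarrow(5)$ hold because $\X^{\perp_{\mathbb{Z}}}$ is colocalizing and reflections are preenvelopes.

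$(5)\Longrightarrow(1)$ is the contrapositive of Proposition \ref{p:derived}.
\end{proof}

\begin{corollary}\label{c:consistency}
If there is an $\omega_1$-strongly compact cardinal and the measurable cardinals form a set, then the derived category of some ring has a colocalizing subcategory that is not reflective. In particular, if the existence of a strongly compact cardinal is consistent, then the usual axioms do not prove that the colocalizing subcategories of compactly generated triangulated categories are reflective.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{t:main} and Proposition \ref{p:WVP}(2). For the second, let $\theta$ be strongly compact. If there is an inaccessible cardinal above $\theta$, let $\delta$ be the least one and pass to $V_\delta$, where $\theta$ is still strongly compact. In either case we have a model with a strongly compact cardinal and no measurable cardinal above it.
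\end{proof}

Remark \ref{r:L} shows that the vanishing theorem on which our proof rests is not available in ZFC. We therefore leave open the following problem.

\begin{question}\label{q}
Does assertion (3) of Theorem \ref{t:main} imply the weak Vop\v{e}nka principle when there are no $\omega_1$-strongly compact cardinals?
\end{question}

\section{Applications to abelian categories}

Salce's problem, whether all cotorsion pairs of abelian groups are complete, is undecidable relative to the consistency of Vop\v{e}nka's principle \cite{ES,Cox}. Here we consider the weaker requirement that the right class be preenveloping. The following lemma comes from \cite{AR93} and \cite{Wilson20}; we include its short proof.

\begin{lemma}\label{l:products}
If the weak Vop\v{e}nka principle holds, then every product-closed subcategory $\Y$ of a Grothendieck category $\G$ is preenveloping.
\end{lemma}

\begin{proof}
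Suppose that $A$ has no $\Y$-preenvelope. We define morphisms $f_\alpha:A\to B_\alpha$, with $B_\alpha\in\Y$, by recursion on the ordinal $\alpha$. The morphism $g=(f_\beta)_{\beta<\alpha}:A\to\prod_{\beta<\alpha}B_\beta$ is not a preenvelope. So some $h:A\to B$ with $B\in\Y$ does not factor through $g$, and we put $f_\alpha=(g,h)$.

In the category of objects under $A$, there is a morphism $f_\alpha\to f_\beta$ exactly when $\beta\leq\alpha$. That category is locally presentable, so it embeds fully into the category of graphs \cite[Theorem 2.65]{AR}. This contradicts Proposition \ref{p:WVP}(1).
\end{proof}

\begin{theorem}\label{t:abelian}
Suppose that there is an $\omega_1$-strongly compact cardinal. The following assertions are equivalent:
\begin{enumerate}
\item The weak Vop\v{e}nka principle holds.
\item Over every ring, the right class of every cotorsion pair of modules is preenveloping.
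\item Over every ring, the perpendicular category of every class of modules is reflective.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2),(3)$ The classes in question are closed under products, so they are preenveloping by Lemma \ref{l:products}. Let $f$ be a morphism in a perpendicular category $\X^{\perp_{0,1}}$. Its kernel and image lie in $\X^{\perp_0}$, and the long exact sequence then shows that its kernel lies in $\X^{\perp_1}$. So Proposition \ref{p:criterion}(2) applies.

$(2)\Longrightarrow(1)$ and $(3)\Longrightarrow(1)$ Assume that (1) fails, and use the notation of Section \ref{s:triangulated}. Let $\Y$ be either $\X^{\perp_1}$, which is the right class of a cotorsion pair, or $\X^{\perp_{0,1}}$. Put $Q=\bigoplus_{c\in\mathcal{S}}E(c)$, and let $\Omega$ be the kernel of the surjective augmentation $Q\to K$. We show that $\Omega$ has no $\Y$-preenvelope.

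Suppose that $u:\Omega\to L$ is one. The pushout of $u$ and $\Omega\hookrightarrow Q$ gives an exact sequence
\[
0\longrightarrow L\longrightarrow F\xrightarrow{\ \varphi\ }K\longrightarrow 0.
\]
Every $a_\alpha$ factors through $\varphi$, since $\Ext^1_R(E_\alpha,L)=0$.

The inclusion $Q\to N_\gamma$ commutes with the augmentations, so it restricts to a map $\Omega\to Y_\gamma$. This map factors through $u$, because $Y_\gamma\in\Y$ by Lemma \ref{l:orthogonal}. The pushout property now gives $r:F\to N_\gamma$ with $\varepsilon_\gamma r=\varphi$. This contradicts Lemma \ref{l:nointerpolation}.
\end{proof}

\begin{remark}
No such phenomenon occurs for fully exact subcategories, that is, those closed under kernels, cokernels, products and coproducts. Question 1 of \cite{CCS} asks whether a fully exact subcategory $\mathcal{B}$ of a Grothendieck category is bireflective. A positive answer follows directly from the reflection theorem of Ad\'amek and Rosick\'y \cite[Theorem 2.48]{AR}: a subcategory of a locally $\lambda$-presentable category that is closed under limits and $\lambda$-directed colimits is reflective. Indeed, the reflection of a generator then generates $\mathcal{B}$. So $\mathcal{B}$ is a Grothendieck category, and it is coreflective by \cite[Corollary 8.11]{CCS}.
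\end{remark}

\section{Stable categories and Gorenstein injective objects}

In this section $\G$ is a Grothendieck category, and no set-theoretical hypothesis is made. We write $\mathbf{C}(\G)$ and $\mathbf{K}(\G)$ for its category of complexes and its homotopy category. Its stable category modulo the injective objects is denoted by $\overline{\G}$.

A complex $X$ of injective objects is \emph{totally acyclic} if it is acyclic and $\G(I,X)$ is acyclic for every injective object $I$. The cocycle objects $Z^nX$ of such complexes are the \emph{Gorenstein injective} objects, and they form the subcategory $\GInj(\G)$. We put $\mathcal{W}={}^{\perp_1}\GInj(\G)$.

\subsection{A criterion for the existence of envelopes}
We need two results of Estrada and Gillespie.

\begin{proposition}[\cite{EG}]\label{p:EG}
The following assertions hold:
\begin{enumerate}
\item There is a set $\mathcal{E}$ of injective objects with the following property. If $X$ is a complex of injectives and $\G(I,X)$ is acyclic for all $I\in\mathcal{E}$, then $\G(I,X)$ is acyclic for every injective object $I$.
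\item If $\mathcal{W}$ contains a set of generators of $\G$, then $(\mathcal{W},\GInj(\G))$ is a complete cotorsion pair and $\GInj(\G)$ is enveloping.
\end{enumerate}
\end{proposition}

The next lemma collects some standard facts. Objects are regarded as complexes concentrated in degree zero.

\begin{lemma}\label{l:Tate}
Let $X$ and $X'$ be totally acyclic complexes and let $A\in\G$. Then:
\begin{enumerate}
\item $H^n\G(A,X)\cong\Ext^m(A,Z^{n-m}X)$ for all $n\in\mathbb{Z}$ and $m\geq 1$. In particular, $A\in\mathcal{W}$ if, and only if, $\G(A,-)$ takes all totally acyclic complexes to acyclic ones.
\item $H^0\G(A,X)=\overline{\G}(A,Z^0X)$.
\item The inclusion $Z^0X\to X$ induces a bijection $\mathbf{K}(\G)(X,X')\to H^0\G(Z^0X,X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because $X^{\geq n-m}$ is an injective resolution of $Z^{n-m}X$. Assertion (2) holds because every morphism from an injective object to $Z^0X$ lifts to $X^{-1}$.

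For (3), note that the total Hom functor $\Hom^\bullet(-,X')$ is exact. So it suffices to show that $\Hom^\bullet(X/Z^0X,X')$ is acyclic. The complex $X/Z^0X$ is the direct sum of the bounded above complex of injectives $X^{\leq-1}$ and the bounded below acyclic complex $X^0/Z^0X\to X^1\to\cdots$. A chain map from the first summand to a shift of $X'$ is null-homotopic by descending induction, since $X'$ is totally acyclic. A chain map from the second summand is null-homotopic by ascending induction, since the terms of $X'$ are injective.
\end{proof}

\begin{lemma}\label{l:reflective}
Suppose that every product of totally acyclic complexes is acyclic. Then the complexes homotopy equivalent to totally acyclic ones form a reflective subcategory of $\mathbf{K}(\G)$.
\end{lemma}

\begin{proof}
The other two defining conditions always pass to products. So the totally acyclic complexes are closed under products, and the subcategory in question is colocalizing. By Proposition \ref{p:criterion}(1), it suffices to show that they form a preenveloping class in $\mathbf{C}(\G)$.

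Let $S^n(A)$ be the object $A$ placed in degree $n$, and let $D^n(A)$ be the complex $A\xrightarrow{1}A$ in degrees $n$ and $n+1$. Fix a generator $U$ of $\G$, and take $\mathcal{E}$ as in Proposition \ref{p:EG}(1). Let $J$ be the set of inclusions
\[
D^n(V)\to D^n(U)\quad\text{and}\quad S^{n+1}(I)\to D^n(I)\qquad(V\subseteq U,\ I\in\mathcal{E},\ n\in\mathbb{Z}).
\]
By Baer's criterion and the choice of $\mathcal{E}$, a complex is totally acyclic exactly when it is acyclic and injective with respect to $J$. Choose a regular cardinal $\lambda$ such that $\mathbf{C}(\G)$ is locally $\lambda$-presentable and the domains and codomains of the members of $J$ are $\lambda$-presentable.

Let $X'\to X$ be a $\lambda$-pure morphism with $X$ totally acyclic. Then $X'$ is injective with respect to $J$, by the definition of purity. The morphism is a $\lambda$-directed colimit of split monomorphisms \cite[Proposition 2.30]{AR}, so it induces monomorphisms in cohomology. Hence $X'$ is totally acyclic.

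Now fix a complex $C$. By \cite[Theorem 2.33]{AR}, there is a regular cardinal $\mu$ such that every morphism $C\to X$ factors through a $\lambda$-pure morphism $X'\to X$ with $X'$ $\mu$-presentable. Up to isomorphism, there is only a set of morphisms from $C$ to $\mu$-presentable totally acyclic complexes. The induced morphism from $C$ to the product of their codomains is the required preenvelope.
\end{proof}

\begin{theorem}\label{t:gorenstein}
For a Grothendieck category $\G$, the following assertions are equivalent:
\begin{enumerate}
\item $\GInj(\G)$ is closed under products.
\item Every product of totally acyclic complexes is acyclic.
\item Every object of $\G$ is a quotient of an object of $\mathcal{W}$.
\item $(\mathcal{W},\GInj(\G))$ is a complete cotorsion pair.
\item $\GInj(\G)$ is enveloping.
\item The image of $\GInj(\G)$ in $\overline{\G}$ is reflective.
\item $\GInj(\G)$ is preenveloping.
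\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Longrightarrow(1)$ holds because $Z^0$ commutes with products.

$(1)\Longrightarrow(2)$ and $(7)\Longrightarrow(2)$ Let $X=\prod X_i$ with each $X_i$ totally acyclic, and put $Z=Z^nX=\prod Z^nX_i$. Under (1), $Z$ is Gorenstein injective. Under (7), all the projections $Z\to Z^nX_i$ factor through a preenvelope of $Z$, so $Z$ is a retract of a Gorenstein injective object.

In both cases there is an epimorphism $I\to Z$ with $I$ injective. It lifts to $X^{n-1}$, since $\G(I,X)=\prod\G(I,X_i)$ is acyclic. Therefore $X^{n-1}\to Z$ is an epimorphism.

$(2)\Longrightarrow(3)$ Let $A\in\G$. By Lemma \ref{l:reflective}, it has a reflection $A\to X$ in $\mathbf{K}(\G)$ with $X$ totally acyclic. This reflection is given by a morphism $z:A\to Z^0X$. Let $X'$ be any totally acyclic complex. Applying the reflection property and Lemma \ref{l:Tate}(3) to all shifts of $X'$, we see that $\G(z,X')$ is a quasi-isomorphism.

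Let $W$ be the pullback of $z$ and the epimorphism $X^{-1}\to Z^0X$. Then $W\to A$ is an epimorphism, and there is an exact sequence
\[
0\longrightarrow W\longrightarrow A\oplus X^{-1}\longrightarrow Z^0X\longrightarrow 0.
\]
The functor $\G(-,X')$ takes it to a short exact sequence of complexes. Since $\G(X^{-1},X')$ is acyclic and $\G(z,X')$ is a quasi-isomorphism, $\G(W,X')$ is acyclic. Hence $W\in\mathcal{W}$ by Lemma \ref{l:Tate}(1).

$(3)\Longrightarrow(4),(5)$ is Proposition \ref{p:EG}(2), and $(5)\Longrightarrow(7)$ is clear.

$(4)\Longrightarrow(6)$ Given $A$, take an exact sequence $0\to A\to M\to W\to 0$ with $M\in\GInj(\G)$ and $W\in\mathcal{W}$. By Lemma \ref{l:Tate}(1), the map $H^0\G(M,X)\to H^0\G(A,X)$ is bijective for every totally acyclic $X$. By Lemma \ref{l:Tate}(2), this says that $A\to M$ is a reflection in $\overline{\G}$.

$(6)\Longrightarrow(7)$ We argue as in \cite[Lemma 5.2]{CCS}. Let $u:A\to M$ represent a reflection, with $M\in\GInj(\G)$, and let $v:A\to I$ be a monomorphism into an injective object. Any morphism from $A$ that factors through an injective object factors through $v$. So $(u,v):A\to M\oplus I$ is a preenvelope.
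\end{proof}

Assertion (2) is automatic when products are exact. We thus obtain the following consequence, which does not require projective objects.

\begin{corollary}
In an AB4$^*$ Grothendieck category, every object has a Gorenstein injective envelope.
\end{corollary}

\subsection{Representations of algebraic groups}
From now on $k$ is any algebraically closed field, and $G$ is an affine group scheme of finite type over $k$. The category $\Rep(G)$ of all rational representations is a locally finite, hence locally noetherian, Grothendieck category.

Neeman \cite{Neeman14} showed that a product of acyclic complexes of injectives in a Grothendieck category need not be acyclic. The condition on $G$ in the next theorem is the one that governs compact generation of the derived category of representations, by work of Hall, Neeman and Rydh \cite{HNR,HR}. These results suggested where to look for an example, but they are not used in the proof.

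We use the following facts from \cite[Chapters I.3--I.5]{Jantzen}. For a closed subgroup scheme $H$ of $G$, restriction has a right adjoint $\ind_H^G$, which preserves injective objects. If $H$ is finite, then $\ind_H^G$ is exact and restriction preserves injective objects. If $G/H$ is finite, then $\ind_H^G$ preserves finite dimensionality.

\begin{theorem}\label{t:groups}
The following assertions are equivalent:
\begin{enumerate}
\item The Gorenstein injective objects form a preenveloping class in $\Rep(G)$.
\item Either $k$ has characteristic zero, or $G$ has no closed subgroup isomorphic to $\mathbb{G}_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$ By Theorem \ref{t:gorenstein}, there is an epimorphism $\varepsilon:W\to k$ onto the trivial representation with $W\in\mathcal{W}$. Choose a finite dimensional subrepresentation $V\subseteq W$ with $\varepsilon(V)=k$.

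Suppose that $k$ has characteristic $p>0$ and that $\mathbb{G}_a\subseteq G$. Given $r\geq 1$, let $H$ be the $r$-th Frobenius kernel of $\mathbb{G}_a$. Then $\Rep(H)$ is the category of modules over
\[
\Lambda=k[u_1,\dots,u_r]/(u_1^p,\dots,u_r^p),
\]
a local self-injective algebra of dimension $p^r$. Choose an acyclic complex $X$ of free $\Lambda$-modules such that $X^{-1}\to Z^0X$ is the residue map $\Lambda\to k$.

The complex $\ind_H^GX$ is an acyclic complex of injectives. Every injective $I\in\Rep(G)$ is injective, hence projective, as a $\Lambda$-module. So $\Hom_G(I,\ind_H^GX)\cong\Hom_H(I,X)$ is acyclic, and $\ind_H^GX$ is totally acyclic.

By Lemma \ref{l:Tate}(1), the complex $\Hom_H(W,X)\cong\Hom_G(W,\ind_H^GX)$ is acyclic. Hence $\varepsilon$ lifts to a $\Lambda$-linear map $W\to\Lambda$. The image of $V$ under this map is an ideal not contained in the maximal ideal, so it is all of $\Lambda$. Therefore $\dim_kV\geq p^r$ for every $r$, which is impossible.

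$(2)\Longrightarrow(1)$ The class $\mathcal{W}$ is closed under coproducts. By Theorem \ref{t:gorenstein}, it therefore suffices to show that each finite dimensional representation $V$ is a quotient of an object of $\mathcal{W}$.

In characteristic zero, let $U$ be the unipotent radical of $G$. The group $G/U$ is linearly reductive, and $U$ is an iterated extension of copies of $\mathbb{G}_a$, which has cohomological dimension one. So $\Ext^n_G(V,-)\cong H^n(G,V^*\otimes-)$ vanishes for $n>\dim U$. By Lemma \ref{l:Tate}(1), $V$ itself belongs to $\mathcal{W}$.

In positive characteristic, the smooth connected affine group $T=G^0_{\mathrm{red}}$ contains no copy of $\mathbb{G}_a$, so it is a torus. The category $\Rep(T)$ is semisimple and $G/T$ is finite. Hence $V^*$ embeds in the finite dimensional injective representation $I=\ind_T^GV^*$, and $V$ is a quotient of $I^*$. By duality, $I^*$ is projective among finite dimensional representations. By local finiteness it is projective in $\Rep(G)$, so it belongs to $\mathcal{W}$.
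\end{proof}

\begin{corollary}
Let $k$ have positive characteristic, and let $G$ be $\mathbb{G}_a$, or $\mathrm{GL}_n$ with $n\geq 2$. In the locally finite Grothendieck category $\Rep(G)$, the Gorenstein injective objects are not closed under products and do not form a preenveloping class. Their image in the stable category is not reflective.
\end{corollary}

In particular, the hypothesis of compact generation in \cite[Corollary 5.13]{CCS} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{AR93} J. Ad\'amek and J. Rosick\'y, \emph{On injectivity in locally presentable categories}, Trans. Amer. Math. Soc. \textbf{336} (1993), 785--804.

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{ART} J. Ad\'amek, J. Rosick\'y and V. Trnkov\'a, \emph{Are all limit-closed subcategories of locally presentable categories reflective?}, Lecture Notes in Math. 1348, Springer, 1988, 1--18.

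\bibitem{BM} J. Bagaria and M. Magidor, \emph{On $\omega_1$-strongly compact cardinals}, J. Symb. Log. \textbf{79} (2014), 266--278.

\bibitem{BCHS} T. Barthel, N. Castellana, D. Heard and B. Sanders, \emph{Cosupport in tensor triangular geometry}, arXiv:2303.13480.

\bibitem{BLH} J. Bergfalk and C. Lambie-Hanson, \emph{The cohomology of the ordinals I: basic theory and consistency results}, arXiv:1902.02736.

\bibitem{CG} C. Casacuberta and J. J. Guti\'errez, \emph{Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle}, arXiv:2410.21244.

\bibitem{CGR} C. Casacuberta, J. J. Guti\'errez and J. Rosick\'y, \emph{Are all localizing subcategories of stable homotopy categories coreflective?}, Adv. Math. \textbf{252} (2014), 158--184.

\bibitem{CCS} M. Cort\'es-Izurdiaga, S. Crivei and M. Saor\'{\i}n, \emph{Reflective and coreflective subcategories}, J. Pure Appl. Algebra \textbf{227} (2023), 107267.

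\bibitem{Cox} S. Cox, \emph{Salce's problem on cotorsion pairs is undecidable}, Bull. Lond. Math. Soc. \textbf{54} (2022), 1363--1374.

\bibitem{ES} P. C. Eklof and S. Shelah, \emph{On the existence of precovers}, Illinois J. Math. \textbf{47} (2003), 173--188.

\bibitem{EG} S. Estrada and J. Gillespie, \emph{Accessibility and Gorenstein injective envelopes}, arXiv:2605.02634.

\bibitem{GP} R. G\"obel and A. J. Prze\'zdziecki, \emph{An axiomatic construction of an almost full embedding of the category of graphs into the category of $R$-objects}, J. Pure Appl. Algebra \textbf{218} (2014), 208--217.

\bibitem{HNR} J. Hall, A. Neeman and D. Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18} (2019), 1087--1111.

\bibitem{HR} J. Hall and D. Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. \textbf{64} (2015), 1903--1923.

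\bibitem{HPS} M. Hovey, J. H. Palmieri and N. P. Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no. 610.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{Jensen} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

\bibitem{Krause} H. Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{Neeman01} A. Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton University Press, 2001.

\bibitem{Neeman10} A. Neeman, \emph{Some adjoints in homotopy categories}, Ann. of Math. \textbf{171} (2010), 2143--2155.

\bibitem{Neeman14} A. Neeman, \emph{The homotopy category of injectives}, Algebra Number Theory \textbf{8} (2014), 429--456.

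\bibitem{Prz} A. J. Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. \textbf{257} (2014), 527--545.

\bibitem{SS} J. \v{S}aroch and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. \textbf{26} (2020), Paper No. 23.

\bibitem{Wilson20} T. M. Wilson, \emph{Weak Vop\v{e}nka's principle does not imply Vop\v{e}nka's principle}, Adv. Math. \textbf{363} (2020), 106986.

\bibitem{Wilson22} T. M. Wilson, \emph{The large cardinal strength of weak Vop\v{e}nka's principle}, J. Math. Log. \textbf{22} (2022), 2150024.

\end{thebibliography}

\end{document}
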